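# A gradient flow proof of Mess's theorem in higher signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Troubat extended Mess's classification of maximal globally hyperbolic anti-de Sitter spacetimes to signature $(p,q)$. His proof relies on the solution of the asymptotic Plateau problem by Seppi, Smith and Toulisse. We give a short self-contained proof that uses no partial differential equations. The invariant Cauchy surface is obtained as the attractor of an explicit ordinary differential equation.

## 1. Introduction

### Definitions

We follow [T]. Fix $p,q\ge2$. On $V=\mathbb R^p\times\mathbb R^{q+1}$ put $Q(x)=\langle x,x\rangle=|x_+|^2-|x_-|^2$ and $\pi(x)=x_+$. Let $H=\mathbb H^{p,q}=\{Q=-1\}$. An *$H$-manifold* is a connected manifold with an $(\mathrm{SO}_0(p,q+1),H)$-structure. Two points of $H$, or of $\mathbb R^{p,q}$, are *spacelike*, *causally* or *timelike related* when $Q(x-x')$ is $>0$, $\le0$ or $<0$ respectively.

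An *achronal sphere* is a set $\Lambda$ of null rays, homeomorphic to $S^{p-1}$, with $\langle\lambda,\mu\rangle\le0$ for all $\lambda,\mu\in\Lambda$. Put
$$\widehat\Omega=\{x\in V:\langle x,\lambda\rangle<0\text{ for all }\lambda\in\Lambda\},\qquad \Omega=\Omega(\Lambda)=\widehat\Omega\cap H .$$
The sphere is *not purely lightlike* if $\Omega\neq\emptyset$. A discrete faithful representation $\rho$ of a torsion-free group in $\mathrm{SO}_0(p,q+1)$ is *GH-regular* if it preserves such a sphere.

Let $M$ be an $H$-manifold and $N$ a connected $q$-manifold. A continuous, locally injective map $f:N\to M$ is *causal* if every point has a neighbourhood whose image, read in a chart, consists of pairwise causally related points. It is *inextendible* if a path $c:[0,1)\to N$ converges whenever $f\circ c$ does. Both properties survive lifting to coverings and composing with coverings.

* A *Cauchy surface* is a set $\Sigma\subset M$ such that $f^{-1}(\Sigma)$ is one point for every inextendible causal map $f$. It is *complete* if it is a spacelike $C^1$ submanifold of dimension $p$ with complete induced metric.
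* $M$ is *globally hyperbolic* if the domains of its inextendible causal maps are all homeomorphic, and $\mathcal C(\sigma)$ is compact for each embedded $(q-1)$-sphere $\sigma$ included in such a map. Here $\mathcal C(\sigma)$ consists of the continuous maps of the closed $q$-disk that are causal on the interior and send the boundary homeomorphically onto $\sigma$. They are taken up to reparametrization, with the uniform topology.
* $M$ is *time-convex* if, for every inextendible totally geodesic timelike immersion $N\to M$, any two points of $N$ are joined by a unique geodesic.
* $M$ is *maximal* if every isometric embedding into a globally hyperbolic time-convex $H$-manifold that takes a complete Cauchy surface to a Cauchy surface is onto.

### The theorem

**Theorem A** (Troubat [T]).

1. *If $\rho$ is GH-regular with sphere $\Lambda$, then $\Omega(\Lambda)/\rho$ is a globally hyperbolic, time-convex $H$-manifold with a smooth complete Cauchy surface. It is maximal. In fact, every isometric embedding of it into an $H$-manifold with a complete Cauchy surface is onto.*
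2. *Let $M$ be a time-convex $H$-manifold with a complete Cauchy surface $\Sigma$. Then its holonomy $\rho$ is GH-regular, and there is an isometric embedding $M\to\Omega(\Lambda)/\rho$ taking $\Sigma$ to a Cauchy surface. In particular, if $M$ is maximal, it is isometric to $\Omega(\Lambda)/\rho$.*

Three conventions deserve comment.

* GH-regularity is defined by an invariant sphere, as in [T, §4.3]. We omit the finite generation assumed there. It is never needed, and it cannot be concluded in (2), as infinitely generated Fuchsian groups show.
* Causal maps are defined in [T, §2.3] as local graphs satisfying a pointwise cone condition. In a conformally flat chart, both definitions describe local graphs of $1$-Lipschitz maps from $\mathbb R^q$ to $\mathbb R^p$, because a pointwise Lipschitz bound on a ball is a Lipschitz bound.
* A sphere is *included in* $f$ when its embedding factors through $f$. This is the meaning in [T, §2.4]. It is also what the proof in [T, §4.3] uses when it lifts the sphere to a sphere in causal position in $\Omega$.

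### Previous work, and what is new

The Lorentzian case goes back to Mess [Me]; see also Barbot [Ba]. For $q\ge2$ the only proof I know is Troubat's. Its deepest input is the theorem of Seppi, Smith and Toulisse [SST] that $\Lambda$ bounds a unique complete maximal submanifold. That theorem is proved by a continuity method for a nonlinear elliptic system. Beyrer and Kassel [BK] also rely on it for invariant spacelike graphs in full generality. Troubat remarks in [T, §4.3] that a purely geometric construction of an invariant spacelike submanifold is expected but not known. We give one.

**Theorem B.** *Let $\Lambda$ be an achronal sphere that is not purely lightlike. Then $\Omega(\Lambda)$ contains a connected, complete, spacelike $C^1$ submanifold of dimension $p$ that is invariant under the whole stabilizer of $\Lambda$ in $\mathrm O(p,q+1)$.*

The submanifold is the attractor of $\dot x=x^*-x$, where $x^*$ is the centroid of a section of the convex cone over $\Lambda$.

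The rest of the proof is also direct. It does not need the Cauchy time functions, the smooth approximation of causal maps, or the totally geodesic foliation used in [T]. No result of [T] or [SST] is assumed. Beyond textbook analysis and topology, we use three classical theorems.

* **Kirszbraun** [Ki]. A $k$-Lipschitz map from a subset of $\mathbb R^p$ to $\mathbb R^q$ has a $k$-Lipschitz extension to $\mathbb R^p$.
* **Whitney** [Hi, Ch. 2, §2]. A $C^1$ manifold has a compatible smooth structure, and smooth maps are dense in the strong $C^1$ topology.
* **Brown** [Br]. An increasing union of open subsets homeomorphic to $\mathbb R^q$ is homeomorphic to $\mathbb R^q$.

Several ideas are borrowed. The map $x\mapsto x^*$ is Vinberg's [Vi]. Obtaining an invariant graph from a quadratic form that is monotone along a flow is the cone method for inertial manifolds [MS, KZ]. The function $\Psi$ in §4 adapts Geroch's volume functions [Ge]. The use of Kirszbraun's theorem and contractions to intersect graphs, and the outline of §§5–6, follow [T].

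## 2. Two standard lemmas

Represent each null ray by a vector $(\theta,\eta)$ with $|\theta|=|\eta|=1$. Achronality says that $|\eta-\eta'|\le|\theta-\theta'|$. By invariance of domain, an achronal sphere therefore has exactly one point $\lambda_\theta$ over each $\theta\in S^{p-1}$. This holds in all orthonormal coordinates.

**Lemma 1.** *If $Q(x)\ge0$ and $\langle x,\lambda\rangle\le0$ for all $\lambda\in\Lambda$, then $x\in\mathbb R_{\ge0}\Lambda$. Hence $Q<0$ on $\widehat\Omega$. If $\Omega\ne\emptyset$, then $\Omega$ is contractible, $\langle x,x'\rangle<1$ for $x,x'\in\Omega$, and $\Lambda^\perp$ is negative definite.*

*Proof.* Write $x_+=r\theta$, so that $|x_-|\le r$. Then $\langle x,\lambda_\theta\rangle\ge0$, with equality only if $x=r\lambda_\theta$. This gives the first two claims. So $\Omega$ is the space of rays of the convex cone $\widehat\Omega$, and $Q(x+x')<0$ gives $\langle x,x'\rangle<1$. Finally, a nonzero $x\in\Lambda^\perp$ with $Q(x)\ge0$ would put two opposite rays in $\Lambda$, making $\Omega$ empty. ∎

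A *slice* is the image of a spacelike $C^1$ immersion of a connected $p$-manifold into $H$ with complete induced metric. The next argument is Mess's.

**Lemma 2.** *Such an immersion is an embedding. Distinct points of a slice $S$ are spacelike related, and $S$ meets each negative definite $(q+1)$-dimensional subspace exactly once. The set $\partial S$ of its limit rays is the unique achronal sphere $\Lambda$ with $S\subset\Omega(\Lambda)$.*

*Proof.* Composing the immersion with $\pi$ does not decrease lengths. By completeness the composite is a covering of $\mathbb R^p$, hence a diffeomorphism. So $S$ is the graph of a map $\mathbb R^p\to\mathbb R^{q+1}$ whose differential has norm $<1$. As this holds in all orthonormal coordinates, the first two sentences follow.

We have $\langle x,x'\rangle\le-1$ on $S$. Passing to the limit gives $\langle x,\lambda\rangle\le0$ and $\langle\lambda,\mu\rangle\le0$ for $x\in S$ and $\lambda,\mu\in\partial S$. So the compact set $\partial S$ projects bijectively onto $S^{p-1}$ and is an achronal sphere. If $\langle x,\lambda\rangle=0$, then $x$ maximizes $\langle\cdot,\lambda\rangle$ on $S$, so $\lambda\in(T_xS)^\perp$. That space is negative definite, a contradiction. Thus $S\subset\Omega(\partial S)$.

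If $S\subset\Omega(\Lambda)$, Lemma 1 gives $\partial S\subset\Lambda$, hence equality. ∎

## 3. Proof of Theorem B

By Lemma 1, the span of $\Lambda$ has signature $(p,q'+1)$ with $0\le q'\le q$, and it meets $\Omega$. We replace $V$ by this span; nothing in this section requires $q\ge2$. Put $m=\dim V$, and choose coordinates in which some point $a\in\Omega$ has $a_+=0$.

### The flow

For $x\in\Omega$ define a norm on $V$ by
$$\|v\|_x=\max_{\lambda\in\Lambda}\frac{|\langle v,\lambda\rangle|}{|\langle x,\lambda\rangle|}.$$
This is Thompson's Finsler metric. Each function $\log|\langle x,\lambda\rangle|$ is $1$-Lipschitz for it. So bounded sets are relatively compact in $\Omega$, and paths of finite length converge in $\Omega$. If $\|v\|_x<1$, then $x+v\in\widehat\Omega$ and $Q(x+v)<0$. Therefore
$$Q(v)\le\|v\|_x^2\qquad(v\in T_xH).\tag{1}$$

Let $C$ be the convex cone generated by $\Lambda$. Any two of its vectors have nonpositive product. On $\widehat\Omega$ define $F$, its gradient $x^*$ and its Hessian $h$ by
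$$F(x)=\frac1m\log\int_Ce^{\langle x,\xi\rangle}\,d\xi,\qquad dF_x=\langle x^*,\cdot\rangle,\qquad h_x(v)=d^2F_x(v,v).$$
Let $E$ denote the average over the compact convex set $K_x=\{\eta\in C:\langle x,\eta\rangle=-1\}$. Substituting $\xi=r\eta$ and integrating in $r$ gives
$$x^*=E[\eta]\in K_x,\qquad h_x(v)=(m+1)E[\langle v,\eta\rangle^2]-m\langle v,x^*\rangle^2\ \ge\ E[\langle v,\eta\rangle^2]\ \ge\ \langle v,x^*\rangle^2 .$$

The maximum of $|\langle v,\cdot\rangle|$ on $K_x$ is $\|v\|_x$, attained at some $\eta_0$. On $\frac34\eta_0+\frac14K_x$ this function is at least $\frac12\|v\|_x$. So, with $\kappa=4^m$,
$$\|v\|_x\le\kappa\,E|\langle v,\eta\rangle|\le\kappa\sqrt{h_x(v)}.\tag{2}$$
Put $b(x)=-Q(x^*)\ge0$. For $v=x^*$ and $v=a$ the function $\langle v,\cdot\rangle$ has constant sign on $K_x$. Hence (2) gives
$$\|x^*\|_x\le\kappa\, b(x),\qquad \|a\|_x\le\kappa|\langle a,x^*\rangle|.\tag{3}$$

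The vector field $x^*-x$ is tangent to $\Omega$, since $\langle x^*,x\rangle=-1$. Write $x_t=\Phi_t(x)$ for its flow. Let $A$ be the derivative of $x\mapsto x^*$. Then $\langle Av,v\rangle=h(v)$, and $Ax=-x^*$ by homogeneity. So along an orbit
$$\dot b=-2\langle x^*,A(x^*-x)\rangle=2b-2h(x^*)\le2b-2b^2 .$$
Comparison with the logistic equation gives, for $t>0$,
$$b(x_t)\le\max(b(x),1),\qquad b(x_t)\le(1-e^{-2t})^{-1}.$$
By (3), the Finsler speed is at most $\kappa b+1$. So the first bound shows that $\Phi_t$ is defined on all of $\Omega$ for $t\ge0$. The open sets $\Omega_t=\Phi_t(\Omega)$ decrease with $t$, and the second bound gives $b\le2$ on $\Omega_1$.

The key property of the flow is monotonicity. For two orbits, convexity of $F$ gives
$$\frac d{dt}\Big(e^{2t}Q(x_t-x_t')\Big)=2e^{2t}\big\langle x_t-x'_t,\ (x_t)^*-(x'_t)^*\big\rangle\ge0.\tag{4}$$
For a tangent vector $v$, put $v_t=e^t\,d\Phi_t(v)$. Then $\dot v_t=Av_t$, so
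$$\frac d{dt}Q(v_t)=2h(v_t).\tag{5}$$

Define
$$S=\bigcap_{t\ge0}\Omega_t .$$
This is the union of the orbits defined for all $t\in\mathbb R$. It is invariant under the stabilizer of $\Lambda$, because the vector field is. We show that it is a slice.

### Step 1: $S$ is closed in $H$

We prove that $\overline{\Omega_{t+1}}\subset\Omega_t$, with closure taken in $H$. Let points $x^k\in\Omega_{t+1}$ converge to $x\in H$. Since $b(x^k)\le2$, the first inequality of (3) shows that the vectors $(x^k)^*$ are bounded. The second then bounds $\|a\|_{x^k}$, which keeps each $\langle x^k,\lambda\rangle$ away from $0$. Thus $x\in\Omega$.

The orbit segment from $\Phi_{-t}(x^k)$ to $x^k$ lies in $\Omega_1$, so it has length at most $(2\kappa+1)t$. Hence a subsequence of $\Phi_{-t}(x^k)$ converges in $\Omega$, and $x\in\Omega_t$.

### Step 2: $S$ is a graph over $\mathbb R^p$

Define $j:\mathbb R^p\to\Omega$ by
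$$j(r\theta)=\frac{a+r\lambda_\theta}{\sqrt{1+2r|\langle a,\lambda_\theta\rangle|}} .$$
Then $\pi\circ j$ is a homeomorphism, and $\langle j(r\theta),a\rangle\to-\infty$ uniformly as $r\to\infty$. Along an orbit, $e^t\langle x_t,a\rangle$ decreases, because $\langle x^*,a\rangle<0$. Also $\pi|_H$ is proper. So $\pi\circ\Phi_t\circ j$ is a proper homotopy on bounded intervals of $t\ge0$.

Each of these maps has nonzero degree and is therefore onto. Thus every $\overline{\Omega_t}$ meets every fibre of $\pi|_H$. The fibres are compact, so Step 1 gives $\pi(S)=\mathbb R^p$.

By Lemma 1, $Q(x-x')>-4$ on $\Omega$. For $x,x'\in S$, (4) then gives $Q(x-x')\ge-4e^{2t}$ for all $t\le0$. Hence $Q(x-x')\ge0$, and $S$ is the graph of a $1$-Lipschitz map $\psi$ on $\mathbb R^p$.

### Step 3: $S$ is $C^1$ and spacelike

Fix $x\in S$. For $v\in T_xH$ put
$$I(v)=2\int_{-\infty}^0h(v_t)\,dt.$$
This is a positive definite quadratic form on the linear subspace $L=\{I<\infty\}$. For $v\in L$, (5) gives $Q(v_t)\to Q(v)-I(v)$ as $t\to-\infty$. By (1) and (2), $Q(v_t)\le\kappa^2h(v_t)$, and the right side is integrable. So $Q-I$ is negative semidefinite on $L$. Its zero set $T_x$ is therefore a linear subspace, on which $Q=I$ is positive definite.

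Let $v$ be any limit of normalized secants $(x'-x'')/|x'_+-x''_+|$, with $x',x''\to x$ in $S$. Step 2 and the invariance of $S$ give $Q(v_t)\ge0$ for all $t\le0$. By (5), $I(v)\le Q(v)$, so $v\in T_x$.

It follows that $T_x$ is the graph of a linear map $\ell$ defined on all of $\mathbb R^p$. It also follows that, for every $\varepsilon>0$, the map $\psi-\ell$ is $\varepsilon$-Lipschitz near $x_+$. As $x$ was arbitrary, $\psi$ is $C^1$ and $T_xS=T_x$.

### Step 4: $S$ is complete

For $v$ tangent to $S$, Step 3 gives
$$Q(v)=\int_{-\infty}^0h(d\Phi_tv)\,2e^{2t}dt ,$$
and $2e^{2t}dt$ is a probability measure. By Jensen's inequality and (2), a piecewise $C^1$ path $c:[0,1)\to S$ satisfies
$$\kappa\,\operatorname{length}_Q(c)\ \ge\ \int_{-\infty}^0\operatorname{length}_{\|\cdot\|}(\Phi_t\circ c)\,2e^{2t}dt .$$
If the left side is finite, some $\Phi_t\circ c$ has finite Finsler length and converges in $\Omega$. Applying $\Phi_{-t}$ shows that $c$ converges. Its limit lies in $S$ by Step 1. This proves Theorem B. ∎

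## 4. Causal maps into $\Omega$

We return to the original space $V$. Fix any slice $S\subset\Omega$ and a point $a\in\Omega$.

### A flat chart

Write $x=x_0a+x^\perp$, with $x^\perp\in a^\perp=\mathbb R^{p,q}$. The stereographic projection $z(x)=x^\perp/(1+x_0)$ maps $\{x\in H:x_0>-1\}$ diffeomorphically onto $\{Q<1\}$. Its domain contains $\Omega$, by Lemma 1. Put $z(\lambda)=\lambda^\perp/\lambda_0$. Expanding gives
$$Q(z(x)-z(x'))=\frac{Q(x-x')}{(1+x_0)(1+x_0')},\qquad Q(z(x)-z(\lambda))=\frac{-2\langle x,\lambda\rangle}{(1+x_0)\lambda_0}.$$
So the chart is conformal and preserves causal relations. We now work in it. Write $z=(u,y)\in\mathbb R^p\times\mathbb R^q$ and $z(\lambda)=(u_\lambda,y_\lambda)$, and put
$$\delta(u,y)=\min_{\lambda\in\Lambda}\big(|u-u_\lambda|-|y-y_\lambda|\big).$$
Then $\Omega=\{Q<1,\ \delta>0\}$. If $\delta(z)>0$ and $Q(z)=1$, then $a+z$ is a null vector of $\widehat\Omega$, which is impossible. Hence **$\Omega$ is a connected component of $\{\delta>0\}$.**

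By Lemma 2, the closure of $S$ in the chart is the compact set $S\cup\Lambda$. It is the graph of a $1$-Lipschitz map $s:\overline B\to\mathbb R^q$, where $B=u(S)$ is open and $\partial B=u(\Lambda)$. On $B$, the map $s$ is $C^1$, has $\|ds\|<1$ and strictly decreases distances. So its Lipschitz constant on each compact subset of $B$ is $<1$. The connected set $u(\Omega)$ avoids $\partial B$, so it equals $B$. In particular $\Omega$ is bounded.

**Proposition 3.** *An inextendible causal map $f:N\to\Omega$ is a homeomorphism onto the graph $\{(g(y),y):y\in U\}$ of a $1$-Lipschitz map $g$ on an open set $U\subset\mathbb R^q$. This graph meets $S$ exactly once, and $U$ is homeomorphic to $\mathbb R^q$.*

*Proof.* Write $f(n)=(u(n),y(n))$. By invariance of domain, $y:N\to\mathbb R^q$ is a local homeomorphism, and $u$ is locally a $1$-Lipschitz function of $y$.

When we lift a segment starting at $y(n)$, the value of $\delta\circ f$ drops by at most twice the length travelled. By inextendibility, every segment of length $<\delta(f(n))/2$ lifts completely. These radial lifts form a continuous section, so:

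$(\ast)$ *A neighbourhood of $n$ is the graph of a $1$-Lipschitz map $g_n$ on the open ball of radius $\delta(f(n))/2$ about $y(n)$.*

**The image is a graph.** Suppose $f(n_1)$ and $f(n_2)$ are equal or spacelike related. We prove that $n_1=n_2$ and that $f(N)$ meets $S$.

Let $P\subset N$ be a compact connected set containing $n_1$ and $n_2$. Choose an open set $B'\Subset B$ containing $u(P)$, with $\partial B'$ so close to $\partial B$ that $R=\operatorname{graph}(s|_{\partial B'})$ is spacelike related to all of $f(P)$. By compactness there is $k<1$ such that $s|_{\overline{B'}}$ is $k$-Lipschitz and each of the sets
$$R\cup\{f(n)\}\quad(n\in P),\qquad R\cup\{f(n_1),f(n_2)\}\tag{6}$$
is the graph of a $k$-Lipschitz map.

Fix a $k$-Lipschitz extension $s'$ of $s|_{\overline{B'}}$ to $\mathbb R^p$. Let $\mathcal G$ be the set of $k$-Lipschitz maps $\mathbb R^p\to\mathbb R^q$ equal to $s'$ outside $B'$. It is convex, and compact for the uniform distance. By Kirszbraun's theorem, each set in (6) lies on the graph of a member of $\mathcal G$.

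Put $2r=\min_R\delta>0$. For $\varphi\in\mathcal G$ and $v\in B'$, the quantity $|v-u_\lambda|-|\varphi(v)-y_\lambda|$ does not increase as $v$ moves straight towards $u_\lambda$. On the way, $v$ crosses $\partial B'$. Hence $\delta(v,\varphi(v))\ge2r$.

Now consider the incidence set
$$Z=\{(n,\varphi)\in N\times\mathcal G:\ u(n)\in B',\ y(n)=\varphi(u(n))\}.$$
Let $(n,\varphi)\in Z$, and let $\varphi'\in\mathcal G$ satisfy $\|\varphi'-\varphi\|_\infty<(1-k)r$. By $(\ast)$, the $k$-contraction $\varphi'\circ g_n$ is defined on the ball of radius $r$ about $y(n)$. It has exactly one fixed point $y'$ there, which depends continuously on $\varphi'$. Moreover $g_n(y')\in B'$. Otherwise $y'$ would also be fixed by $\varphi\circ g_n$ and would equal $y(n)$, although $u(n)\in B'$.

Thus $Z\to\mathcal G$ is a local homeomorphism, with a section through each point over a ball of the fixed radius $(1-k)r$. It is therefore a covering. Since $\mathcal G$ is convex, each component of $Z$ maps bijectively onto $\mathcal G$.

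The compact set $Z\cap(P\times\mathcal G)$ maps onto $P$ with convex fibres. So it is connected and lies in one component of $Z$. That component contains $(n_1,\varphi)$ and $(n_2,\varphi)$ for some $\varphi$, so $n_1=n_2$. It also contains a point $(n,s')$, and then $f(n)\in S$.

We conclude that $f$ is injective and that its image consists of pairwise causally related points. This gives the description as a graph over $U=y(N)$. By Lemma 2, the intersection with $S$ is unique.

**The domain is a cell.** Identify $N$ with $U$, extend $f$ continuously to $\overline U$, and let $f(o)$ be the point in $S$. By $(\ast)$, $\delta=0$ on $f(\partial U)$.

Each point $(u,y)\in f(U\setminus\{o\})$ is timelike related to $(u,s(u))\in S$. We claim that each point $(u,y)\in f(\partial U)$ is timelike related to points of $S$ arbitrarily close to $\Lambda$. Such a point is causally related to $f(o)$, so it is not in $\Lambda$. Since $\delta(u,y)=0$, this forces $u\in B$. Choose $\lambda$ with $|y-y_\lambda|=|u-u_\lambda|$. For $v\in B\cap[u,u_\lambda]$ we have
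$$|y-s(v)|\ge|y-y_\lambda|-|s(v)-y_\lambda|>|u-u_\lambda|-|v-u_\lambda|=|u-v|.$$
These points $v$ approach $\partial B$, which proves the claim.

Fix an open ball $U_0\Subset U$ about $o$, and let $K\subset U$ be compact. Consider finite sums
$$\Psi(z)=\sum_ic_i\max\big(0,-Q(z-z_i)\big)^3,\qquad z_i\in S,\quad c_i>0.$$
By compactness we can make $\Psi$ positive on $f(\overline U\setminus U_0)$. Terms with $z_i$ close to $\Lambda$ vanish on $f(K)$. By the claim, adding finitely many of them with large weights gives $\max_{f(K)}\Psi<\min_{f(\partial U)}\Psi$.

Where $\Psi>0$, its $Q$-gradient is a negative linear combination of timelike vectors $z-z_i$. Any two of these satisfy
$$2\langle z-z_i,z-z_j\rangle=Q(z-z_i)+Q(z-z_j)-Q(z_i-z_j)<0.$$
So the gradient is timelike, that is, $|\partial_u\Psi|<|\partial_y\Psi|$. Along orbits of the Lipschitz vector field $w=-(\partial_y\Psi)\circ f$ on $U$ we have, almost everywhere,
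$$\frac d{dt}\Psi\circ f\le|\partial_y\Psi|\,\big(|\partial_u\Psi|-|\partial_y\Psi|\big)\le0.$$
The bound is uniformly negative wherever $\Psi\circ f\ge\min_{f(\overline U\setminus U_0)}\Psi$. Hence the orbits starting in $K$ stay in a compact subset of $U$, and all lie in $U_0$ at some common time.

Cutting off $w$ near $\partial U$ yields a homeomorphism of $U$ that takes $K$ into $U_0$. So every compact subset of $U$ lies in a relatively compact open cell. Brown's theorem gives $U\cong\mathbb R^q$. ∎

**Proposition 4.** *If an embedded $(q-1)$-sphere $\sigma\subset\Omega$ is included in an inextendible causal map, then $\mathcal C(\sigma)$ is compact.*

*Proof.* By Proposition 3, $\sigma$ is the graph of a $1$-Lipschitz map $g$ over an embedded sphere in $\mathbb R^q$. By the Jordan–Brouwer theorem, this sphere is the common boundary of a bounded domain $O$ and an unbounded one. We may assume $\mathcal C(\sigma)\neq\emptyset$.

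Let $e\in\mathcal C(\sigma)$. On the open disk, $y\circ e$ is a local homeomorphism, so its local degrees all have the same sign. Its degree is $\pm1$ over $O$ and $0$ outside $\overline O$. So each point of $O$ has one preimage, and points outside $\overline O$ have none. By openness, no interior point maps to $\partial O$. Hence $y\circ e$ is a homeomorphism of the closed disk onto $\overline O$.

Thus $e$ parametrizes the graph of a continuous extension $g'$ of $g$ to $\overline O$, locally $1$-Lipschitz in $O$. Cutting a segment at its first and last points on $\partial O$ shows that $g'$ is $1$-Lipschitz.

Conversely, let $g'$ be any $1$-Lipschitz extension of $g$ to $\overline O$. The quantity $|g'(y)-u_\lambda|-|y-y_\lambda|$ does not increase as $y$ moves straight away from $y_\lambda$, and it is positive when $y$ reaches $\partial O$. So the connected graph of $g'$ lies in $\{\delta>0\}$, hence in $\Omega$.

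Therefore $\mathcal C(\sigma)$ is the set of all these graphs, which is compact by Arzelà–Ascoli. ∎

All these disks induce the same orientation on $\sigma$. So prescribing an orientation, as in [T, §3.5], leaves either the same set or the empty set.

## 5. The quotient

Let $\Gamma$ be the image of a GH-regular representation. We prove Theorem A(1), except for maximality.

**Properness.** Let $v_0$ be the orthogonal projection of $v$ to $\Lambda^\perp$. Then $\|v\|_x+\sqrt{-Q(v_0)}$, for $x\in\Omega$, is a continuous $\Gamma$-invariant family of norms on $V$. So for compact $K\subset\Omega$, the elements $\gamma$ with $\gamma K\cap K\ne\emptyset$ are bounded matrices. By discreteness there are finitely many. The action is thus proper, and it is free because $\Gamma$ is torsion-free. Put $M=\Omega/\Gamma$.

**A smooth invariant slice.** Take $S$ from Theorem B. By Whitney's theorem, approximate the inclusion $S/\Gamma\to M$ by a smooth map. A close enough approximation is homotopic to the inclusion and induces at least half the original metric. It lifts to an equivariant complete spacelike immersion into $\Omega$. By Lemma 2, its image is a smooth $\Gamma$-invariant slice.

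**Cauchy surfaces.** Let $S\subset\Omega$ be any $\Gamma$-invariant slice, and let $f:N\to M$ be an inextendible causal map. Lift it to $\tilde f:\widetilde N\to\Omega$. By Proposition 3, $\tilde f^{-1}(S)$ is one point. The deck group of $\widetilde N$ fixes this point, so it is trivial. Hence $N=\widetilde N\cong\mathbb R^q$, and $S/\Gamma$ is a complete Cauchy surface.

**Global hyperbolicity.** We have just seen that all domains $N$ are homeomorphic. A sphere $\sigma$ included in $f$ lifts to a sphere $\tilde\sigma$ included in $\tilde f$. Every disk in $\mathcal C(\sigma)$ lifts to one in $\mathcal C(\tilde\sigma)$. So $\mathcal C(\sigma)$ is a continuous image of $\mathcal C(\tilde\sigma)$, which is compact by Proposition 4.

**Time-convexity.** An inextendible totally geodesic timelike immersion $N\to M$ lifts to a local isometry $\widetilde N\to\Omega\cap W$, for some negative definite subspace $W$. The target is a convex open subset of an open hemisphere of the round sphere $H\cap W$. By inextendibility all paths lift, so the map is a covering, hence an isometry. The deck group fixes the normalized centre of mass of $\Omega\cap W$, so it is trivial. Thus $N$ is isometric to $\Omega\cap W$, where any two points are joined by a unique geodesic.

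## 6. The converse, and maximality

Let $M$ be an $H$-manifold with a complete Cauchy surface $\Sigma$. Let $D:\widetilde M\to H$ be its developing map, and let $\widetilde\Sigma$ be the preimage of $\Sigma$. We use one observation three times.

$(\ast\ast)$ *If $Y\subset H$ is a properly embedded causal $q$-submanifold, then each component of $D^{-1}(Y)$ meets $\widetilde\Sigma$ exactly once.*

Indeed, the projection of such a component to $M$ is an inextendible causal map.

**Lemma 5.** *$D$ maps $\widetilde\Sigma$ homeomorphically onto a slice $S$, and $D(\widetilde M)\subset\Omega(\partial S)$.*

*Proof.* Apply $(\ast\ast)$ to the fibres of $\pi|_H$, which are timelike spheres. The components of their preimages foliate $\widetilde M$ transversally to $\widetilde\Sigma$. The saturations of the components of $\widetilde\Sigma$ are open, disjoint and cover $\widetilde M$. So $\widetilde\Sigma$ is connected, and Lemma 2 gives the first claim.

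Suppose that $x\in D(\widetilde M)$ is orthogonal to some $\lambda\in\partial S$. Since $\lambda^\perp/\mathbb R\lambda$ has signature $(p-1,q)$, there is a negative definite $q$-dimensional subspace $W_0\subset\lambda^\perp$ containing $x$. The causal cylinder $Y=H\cap(W_0\oplus\mathbb R\lambda)$ contains $x$. It misses $S$, because it lies in $\lambda^\perp$. This contradicts $(\ast\ast)$. By connectedness, each $\langle\cdot,\lambda\rangle$ is negative on $D(\widetilde M)$. ∎

**Proof of Theorem A(2).** Put $\Lambda=\partial S$, and assume $M$ is time-convex. Given $x\in D(\widetilde M)$, choose a negative definite $(q+1)$-dimensional subspace $W$ containing $x$. By Lemmas 2 and 5, $D^{-1}(W)$ meets $\widetilde\Sigma$ in one point. By $(\ast\ast)$, it is connected.

By time-convexity, any two preimages of $x$ are joined by a geodesic of $D^{-1}(W)$. It develops to a geodesic loop in $\Omega\cap W$. This set lies in an open hemisphere, so the loop is constant. Hence $D$ is injective.

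The holonomy $\rho$ therefore acts freely and properly on the open set $D(\widetilde M)$, so it is faithful and discrete. It preserves $S$, hence $\Lambda$. A finite subgroup preserves some negative definite $(q+1)$-dimensional subspace. It fixes the point where that subspace meets $S$, so it is trivial. Thus $\rho$ is GH-regular.

Finally, $D$ descends to an isometric embedding $M\to\Omega(\Lambda)/\rho$. It takes $\Sigma$ to $S/\rho$, which is a Cauchy surface by §5. ∎

**Proof of maximality in Theorem A(1).** Let $\Omega(\Lambda)/\rho$ embed isometrically in an $H$-manifold $M$ with a complete Cauchy surface. Lift the embedding to $\iota:\Omega(\Lambda)\to\widetilde M$. After composing $D$ with an isometry of $H$, we may assume $D\circ\iota=\mathrm{id}$. By Lemma 5,
$$\Omega(\Lambda)\subset D(\widetilde M)\subset\Omega(\Lambda')$$
for some achronal sphere $\Lambda'$. Since $\Omega(\Lambda)$ contains a slice, Lemma 2 gives $\Lambda'=\Lambda$.

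So $\iota\circ D$ is defined on all of $\widetilde M$. The image of $\iota$ is open. It is also closed, being the fixed set of $\iota\circ D$. Hence $\iota$ is onto. ∎

## References

[Ba] T. Barbot, *Deformations of Fuchsian AdS representations are quasi-Fuchsian*, J. Differential Geom. 101 (2015), 1–46.

[BK] J. Beyrer and F. Kassel, *$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichmüller spaces*, Geom. Funct. Anal. 35 (2025), 1223–1312.

[Br] M. Brown, *The monotone union of open $n$-cells is an open $n$-cell*, Proc. Amer. Math. Soc. 12 (1961), 812–814.

[Ge] R. Geroch, *Domain of dependence*, J. Math. Phys. 11 (1970), 437–449.

[Hi] M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

[Ki] M. D. Kirszbraun, *Über die zusammenziehende und Lipschitzsche Transformationen*, Fund. Math. 22 (1934), 77–108.

[KZ] A. Kostianko and S. Zelik, *Inertial manifolds for the 3D Cahn–Hilliard equations with periodic boundary conditions*, arXiv:1412.4436.

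[Me] G. Mess, *Lorentz spacetimes of constant curvature*, Geom. Dedicata 126 (2007), 3–45.

[MS] J. Mallet-Paret and G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. 1 (1988), 805–866.

[SST] A. Seppi, G. Smith and J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.

[T] R. Troubat, *Global hyperbolicity in higher signature*, arXiv:2411.19519.

[Vi] È. B. Vinberg, *The theory of convex homogeneous cones*, Trans. Moscow Math. Soc. 12 (1963), 340–403.
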